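\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{conjecture}{\textbf{Conjecture}}
\newtheorem{corollary}{\textbf{Corollary}}
\newtheorem{lemma}{\textbf{Lemma}}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}

\begin{document}

\begin{frontmatter}

\title{The uniqueness conjecture for Markov triples with few turns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Markov triple is a solution $a\leq b\leq c$ in positive integers of $a^2+b^2+c^2=3abc$. The uniqueness conjecture, which goes back to Frobenius in 1913, asserts that $c$ determines the triple. The path leading to a triple in the Markov tree turns $O(\log\log c)$ times. We prove that the paths of two different triples with the same largest entry $c$ must have, together, more than
\[
\frac{1}{100}\sqrt{\log\log c}
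\]
turns. Consequently, among the triples with a bounded number of turns, the conjecture has at most finitely many exceptions, and these are explicitly bounded.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec1}

A \textit{Markov triple} is a triple $(a,b,c)$ of positive integers such that $a\leq b\leq c$ and
\begin{equation}\label{markov}
a^2+b^2+c^2=3abc.
\end{equation}
Its entries are called \textit{Markov numbers}. Leaving aside $(1,1,1)$ and $(1,1,2)$, every Markov triple arises from $(1,2,5)$ through exactly one sequence of the two moves
\begin{equation}\label{moves}
(a,b,c)\mapsto(a,c,3ac-b)\quad\mbox{and}\quad(a,b,c)\mapsto(b,c,3bc-a).
\end{equation}
This sequence is the \textit{path} of the triple in the Markov tree (see \cite{aigner}). The first move keeps the least entry and the second one replaces it. We call the second move a \textit{turn}, and we write $\tau$ for the number of turns in the path.

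The triples without turns are $(1,F_{2k-1},F_{2k+1})$, $k\geq2$, where $F_k$ is the $k$-th Fibonacci number. The analogous triples $(2,P_{2k-1},P_{2k+1})$ of Pell numbers have one turn. In the usual labelling of the tree by fractions $p/q\in(0,1)$, the number $\tau+1$ is the length of the continued fraction of $p/q$. One always has $\tau=O(\log\log c)$.

The main open question about \eqref{markov} goes back to Frobenius \cite{frob}.

\begin{conjecture}[Uniqueness]\label{UC}
Two Markov triples with the same largest entry are equal.
\end{conjecture}

Most partial results impose an arithmetic condition on $c$. By work of Baragar \cite{baragar}, Button \cite{button}, Schmutz \cite{schmutz} and Zhang \cite{zhang}, uniqueness holds if one of $c$, $3c-2$, $3c+2$ is a prime power. Tan and Zhang \cite{TZ} report a computer verification for $c\leq10^{500000}$. Other results compare prescribed parts of the tree. The monotonicity theorems of \cite{RS,LLRS} separate, in particular, two triples whose labels have the same numerator or the same denominator. Closest to our subject is the theorem of Bugeaud, Reutenauer and Siksek \cite{BRS} that $1$ and $5$ are the only numbers common to the sequences $(F_{2k+1})$ and $(P_{2k+1})$.

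Repeating the first move in \eqref{moves} always produces a binary recurrence. Hence two \textit{fixed} branches of the tree, with multiplicatively independent dominant roots, have finitely many common terms, and these are effectively computable by a theorem of Mignotte \cite{mig}. However, the triples with one turn already fill infinitely many branches, each with its own characteristic roots. It is natural to ask whether there are only finitely many coincidences \textit{in total} among the triples with at most $n$ turns. As far as we know, this has not been answered even for $n=1$. We answer it for every $n$, and we allow $n$ to grow with $c$.

\begin{theorem}\label{THM}
If two different Markov triples, with $\tau$ and $\tau'$ turns, have the same largest entry $c$, then
\[
\tau+\tau'>\frac{1}{100}\sqrt{\log\log c}.
\]
\end{theorem}

\begin{corollary}
Let $n\geq1$. No integer $c\geq\exp\exp(4\cdot10^4n^2)$ is the largest entry of two different Markov triples with at most $n$ turns each.
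\end{corollary}

These statements fall short of Conjecture \ref{UC}, because they do not exclude a coincidence in which one of the two paths has many turns. In their range, on the other hand, we can show that the largest entries are far apart.

\begin{theorem}\label{GAP}
Let $0<\varepsilon\leq1$. Consider two different Markov triples with largest entries $c\geq c'\geq5$ and with $\tau$ and $\tau'$ turns. If $\tau+\tau'\leq\frac{\varepsilon}{100}\sqrt{\log\log c}$, then
\[
c-c'>c\,\exp\left(-(\log c)^{\varepsilon}\right).
\]
\end{theorem}

The proof has three steps. In Section \ref{sec2}, we approximate $\log 3c$ by a linear form in $2\tau+2$ logarithms. Each turn contributes two algebraic numbers, which may have large height but are exponentially close to $1$ in terms of that height. In Section \ref{sec3}, we show that the forms of two different triples have no partial sum in common. In Section \ref{sec4}, we prove a lower bound for linear forms of this shape in which the large heights do not appear. The theorems are deduced in Section \ref{sec5}.

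Several of the ingredients have precedents. The approximation in Section \ref{sec2} is a form of the near additivity of $\operatorname{arcosh}(3x/2)$ on Markov triples, used by Zagier \cite{zagier}. Bravo and Luca \cite{BL} and Marques \cite{marques} compared the members of an infinite family of recurrences by replacing their dominant roots with exponentially close numbers. Stewart \cite{stewart} counted digits by bounding a chain of linear forms, and the gain from numbers close to $1$ was exploited by Shorey \cite{shorey}. Our situation differs in that these numbers are close to $1$ at widely different scales, while a few of them are not close to $1$ at all. General estimates such as Matveev's \cite{matveev} contain the product of the heights, which is too costly here. We therefore give a direct proof, by Schneider's method in several variables \cite{wald} and Laurent's interpolation determinants \cite{laurent}. The device of choosing an extremal subgroup before applying the zero estimate is due to Philippon and Waldschmidt \cite{PW}.

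\section{A linear form for the largest entry in terms of the turns}\label{sec2}

We write $h$ for the absolute logarithmic height, so that $h(xy)\leq h(x)+h(y)$ and $h(x^m)=|m|h(x)$ for $m\in\Z$. Two elementary properties of Markov triples will be needed: the entries are pairwise coprime \cite{aigner}, and
\begin{equation}\label{double}
c>2b\quad\mbox{if } c\geq5,
\end{equation}
as one sees from \eqref{moves}. For an integer $x\geq1$, put
\[
\alpha(x):=\frac{3x+\sqrt{9x^2-4}}{2}.
\]
This is a quadratic unit of norm $1$, with $\alpha(x)+\alpha(x)^{-1}=3x$ and $2x<\alpha(x)<3x$.

Fix a triple $(a,b,c)$ with $c\geq5$ and $\tau$ turns. Let $1=a_0<a_1<\cdots<a_\tau=a$ be the least entries that occur along its path, and set
\[
a_{\tau+1}:=c,\qquad \alpha_i:=\alpha(a_i),\qquad \ell_i:=\log\alpha_i,\qquad L:=\ell_{\tau+1}.
\]
To each $i$ with $0\leq i\leq\tau$ we attach a sequence $(x_k)=(x_k^{(i)})$ satisfying
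\[
x_{k+1}=3a_ix_k-x_{k-1}.
\]
For $i=0$ we take $(x_0,a_0,x_1)=(1,1,2)$. For $i\geq1$ we let $(x_0,a_i,x_1)$ be the triple to which the $i$-th turn is applied, so that $x_0=a_{i-1}$. The triples of the path with least entry $a_i$ are then $(a_i,x_1,x_2)$, $(a_i,x_2,x_3)$, and so on. Hence
\[
a_{i+1}=x^{(i)}_{k_i}\quad\mbox{for some } k_i\geq1,\quad\mbox{and}\quad k_\tau\geq2.
\]
Define $\lambda_i\in\Q(\alpha_i)$ by the Binet formula
\begin{equation}\label{binet}
3x_k=\lambda_i\alpha_i^{k}+\bar\lambda_i\alpha_i^{-k}\qquad(k\in\Z),
\end{equation}
where the bar is the conjugation of $\Q(\alpha_i)$, and put
\[
\rho_i:=\frac{\alpha_i}{\lambda_{i-1}\alpha_{i-1}^{k_{i-1}}}\quad(1\leq i\leq\tau+1),\qquad
\sigma_i:=\frac{\alpha_{i-1}}{\lambda_i}\quad(1\leq i\leq\tau).
\]
Finally, let $q_{\tau+1}:=1$, $q_\tau:=k_\tau$ and $q_{i-1}:=k_{i-1}q_i+q_{i+1}$ for $1\leq i\leq\tau$. Thus
\begin{equation}\label{cf}
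q_i/q_{i+1}=[k_i;k_{i+1},\ldots,k_\tau].
\end{equation}
The linear forms attached to the triple are
\[
\Psi_i:=q_i\log\alpha_i+q_{i+1}\log\lambda_i\qquad(0\leq i\leq\tau).
\]

\begin{lemma}\label{form}
With this notation, the following statements hold.
\begin{itemize}
\item[(i)] For $0\leq i\leq\tau$, we have $2<\lambda_i<\alpha_i$, $h(\alpha_i)=\ell_i/2$, $h(\lambda_i)\leq3\ell_i/2$ and
\begin{equation}\label{norm}
\lambda_i\bar\lambda_i=\frac{9a_i^2}{9a_i^2-4}.
\end{equation}
\item[(ii)] For $1\leq i\leq\tau$, the numbers $\rho_i$ and $\sigma_i$ have height at most $3\ell_i$, their logarithms lie in $(0,e^{-\ell_i})$, and
\begin{equation}\label{step}
\Psi_i-\Psi_{i-1}=q_i\log\rho_i-q_{i+1}\log\sigma_i.
\end{equation}
\item[(iii)] We have $0<L-\Psi_\tau<e^{-L}$, and $q_i<2L$ for all $i$.
\end{itemize}
\end{lemma}

Since $q_0\geq F_{\tau+3}$, part (iii) also gives the bound $\tau=O(\log\log c)$ quoted in the introduction.

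\subsection{The proof of Lemma \ref{form}}

Fix $i$, and write $\alpha,\lambda$ for $\alpha_i,\lambda_i$. Equation \eqref{markov} for the triple $(x_0,a_i,x_1)$ reads
\[
(x_1-\alpha x_0)(x_1-\alpha^{-1}x_0)=-a_i^2.
\]
By \eqref{binet}, the left-hand side is $-\lambda\bar\lambda(9a_i^2-4)/9$. This proves \eqref{norm}. Put $\theta:=\lambda\bar\lambda$, so that $0<\theta-1\leq4/(5a_i^2)$.

Formula \eqref{binet} also gives
\[
\lambda+\bar\lambda=3x_0\quad\mbox{and}\quad(\lambda-\bar\lambda)(\alpha-\alpha^{-1})=3(x_1-x_{-1}).
\]
As $x_0\leq a_i\leq x_1/2$, we have $x_{-1}=(x_0^2+a_i^2)/x_1<x_1$. Hence $\lambda>\bar\lambda>0$. Moreover $(\lambda-1)(\bar\lambda-1)=\theta-3x_0+1<0$, so $\bar\lambda<1$.

Let $k\geq0$, $u:=\lambda\alpha^k$ and $\beta:=\alpha(x_k)$. Then $u>3x_k-1\geq2x_k$ and $u+\theta/u=\beta+1/\beta$. The last equality can be rewritten as
\[
(\beta-u)\left(1-\frac{1}{u\beta}\right)=\frac{\theta-1}{u}.
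\]
Therefore $\beta>u$ and
\[
\frac{\beta-u}{u}\leq\frac43\cdot\frac{\theta-1}{u^2}<\frac{1}{3a_i^2x_k^2}.
\]
Since $\alpha(x)<3x$, we conclude that
\begin{equation}\label{close}
0<\log\frac{\alpha(x_k)}{\lambda_i\alpha_i^k}<\min\left\{\frac1{\alpha_i},\frac1{\alpha(x_k)}\right\}\qquad(k\geq0).
\end{equation}

The case $k=0$ shows that $2<\lambda_i<\alpha(x_0)\leq\alpha_i$. By \eqref{norm}, the numbers $\lambda_i$ and $\bar\lambda_i$ are the roots of an integer quadratic polynomial with leading coefficient $9a_i^2-4<\alpha_i^2$. Thus $h(\lambda_i)\leq\frac12\log(\alpha_i^2\lambda_i)\leq3\ell_i/2$. As $\alpha_i$ is a unit of norm $1$, its height is $\ell_i/2$, and (i) follows.

Taking $k=0$ and $k=k_i$ in \eqref{close}, we find
\begin{equation}\label{small}
0<\log\sigma_i<e^{-\ell_i}\ \ (1\leq i\leq\tau),\qquad 0<\log\rho_i<e^{-\ell_i}\ \ (1\leq i\leq\tau+1).
\end{equation}
In particular $\rho_i>1$, which implies $k_{i-1}\ell_{i-1}<\ell_i$ and $\alpha_i>2\alpha_{i-1}$. Together with (i), this yields $h(\rho_i)\leq5\ell_i/2$ and $h(\sigma_i)\leq2\ell_i$. Identity \eqref{step} is obtained by substituting $q_{i-1}=k_{i-1}q_i+q_{i+1}$ into $\Psi_{i-1}$. This proves (ii).

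The first assertion of (iii) holds because $L-\Psi_\tau=\log\rho_{\tau+1}$. For the second, observe that $q_i\leq q_0$ for all $i$. Summing \eqref{step} and using \eqref{small}, we get
\[
L>\Psi_\tau\geq q_0\ell_0-q_0\sum_{i=1}^{\tau}\frac1{\alpha_i}\geq q_0\left(\ell_0-\frac1{\alpha_0}\right)>\frac{q_0}{2},
\]
since $\ell_0>0.96$ and $1/\alpha_0<0.39$.
\qed

\section{Different triples give different linear forms}\label{sec3}

Consider now a second triple, with largest entry $c'\geq5$, and mark all of its data with a prime. We do not assume that $c=c'$.

\begin{lemma}\label{nonzero}
If the two triples are different, then $\Psi_i\neq\Psi_j'$ for all $0\leq i\leq\tau$ and $0\leq j\leq\tau'$.
\end{lemma}

\noindent
{\bf Proof.} Suppose that $\Psi_i=\Psi'_j$, that is,
\begin{equation}\label{rel}
\alpha_i^{q_i}\lambda_i^{q_{i+1}}=(\alpha_j')^{q_j'}(\lambda_j')^{q_{j+1}'}.
\end{equation}
Let $\theta,\theta'>1$ be the norms of $\lambda_i,\lambda_j'$, given by \eqref{norm}. Taking norms from $\Q(\alpha_i,\alpha_j')$ to $\Q$, we obtain $\theta^{q_{i+1}}=(\theta')^{q'_{j+1}}$. In lowest terms, the numerator and the denominator of $\theta$ differ by a divisor of $4$. On the other hand, $u^s-v^s$ is either $3$ or at least $5$ for integers $u>v\geq1$ and $s\geq2$. So $\theta$ is not a perfect power in $\Q$, and neither is $\theta'$. It follows that $\theta=\theta'$, and hence
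\[
a_i=a_j'=:m\quad\mbox{and}\quad q_{i+1}=q_{j+1}'.
\]

We claim that $\lambda_i=\lambda_j'$. (This step is related to the ideal-theoretic form of the conjecture in \cite{baragar,button}.) Let $(x_k)$ and $(x_k')$ be the two sequences involved. If $m=1$, both start with $1,2$, and if $m=2$, both start with $1,5$. So assume that $m\geq5$.

By \eqref{rel}, the number $\eta:=\lambda_i/\lambda_j'$ is a unit of $\Q(\alpha(m))$. From \eqref{binet} and \eqref{norm} we compute
\[
\eta-\bar\eta=\frac{\delta\sqrt{9m^2-4}}{m^2},\qquad\mbox{where}\quad\delta:=x_0x_{-1}'-x_{-1}x_0'.
\]
Thus $m^4$ divides $(9m^2-4)\delta^2$, and so the odd part of $m^2$ divides $\delta$. This odd part is at least $m^2/4$, because $m$ divides a sum of two coprime squares and is therefore not a multiple of $4$.

The predecessor of $(x_0,m,x_1)$ in the tree has largest entry $m$, and its other entries are $x_0$ and $x_{-1}$. By \eqref{double}, both lie in $(0,m/2)$. The same is true of $x_0'$ and $x_{-1}'$. Hence $|\delta|<m^2/4$, which forces $\delta=0$. Then $\eta$ is a positive rational unit, so $\eta=1$ and the claim is proved.

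Now \eqref{rel} gives $q_i=q_j'$. A rational number has only one continued fraction expansion whose last term is at least $2$. By \eqref{cf}, we deduce that
\[
(k_i,\ldots,k_\tau)=(k_j',\ldots,k'_{\tau'}).
\]
Since $\lambda_i=\lambda_j'$, both paths pass through the same triple $(m,x_1,x_2)$. The last equality says that they make the same moves from there on. The two triples are therefore equal.
\qed

\section{Lower bound for linear forms with many small logarithms}\label{sec4}

The next estimate does not refer to Markov numbers. Its conclusion is independent of $w_5,\ldots,w_t$.

\begin{lemma}\label{lower}
Let $t\geq4$ and $g\geq\max\{10^4,2^t\}$ be integers. Let $\gamma_1,\ldots,\gamma_t$ be positive elements of a real number field of degree at most $g$, and let $b_1,\ldots,b_t$ be integers with $|b_i|\leq e^g$. Suppose that there are real weights
\[
g^3=w_1=w_2=w_3=w_4<w_5\leq\cdots\leq w_t
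\]
such that
\begin{itemize}
\item[(a)] $h(\gamma_i)\leq3w_i$ for all $i$;
\item[(b)] $|\log\gamma_i|\leq g^3$ for $i\leq4$, and $|\log\gamma_i|\leq e^{-w_i}$ for $i>4$;
\item[(c)] $\sum_{w_i\leq\xi}b_i\log\gamma_i\neq0$ for every real $\xi\geq g^3$.
\end{itemize}
Then $\Lambda:=b_1\log\gamma_1+\cdots+b_t\log\gamma_t$ satisfies
\[
|\Lambda|\geq\exp\left(-g^{36t+17}\right).
\]
\end{lemma}

We use two standard facts about heights \cite[Chapter 3]{wald}. First, a nonzero algebraic number $x$ of degree at most $g$ satisfies Liouville's inequality
\begin{equation}\label{liou}
\log|x|\geq-g\,h(x).
\end{equation}
Second, let $P$ be an integer Laurent polynomial in which the exponents of the $i$-th variable lie in $[-n_i,n_i]$, and let $\|P\|$ be the sum of the absolute values of its coefficients. Then
\begin{equation}\label{length}
h(P(\gamma_1,\ldots,\gamma_t))\leq\log\|P\|+2\sum_{i=1}^tn_ih(\gamma_i).
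\end{equation}

We also need the following case of Philippon's zero estimate.

\begin{lemma}\label{zero}
Let $J$ be a set with $r\geq0$ elements, and let $T$ and $d_j$ $(j\in J)$ be positive integers. Let $\Sigma$ be a finite subset of the group $\C^J\times\C^*$ containing the neutral element. Suppose that a nonzero polynomial, of degree at most $d_j$ in $X_j$ $(j\in J)$ and at most $T$ in the last variable, vanishes at every point obtained by composing $r+1$ elements of $\Sigma$.

Then there is a proper subgroup $G$ of the form $V\times\{1\}$ or $V\times\C^*$, where $V\subseteq\C^J$ is a linear subspace of some dimension $v$, such that the number $m$ of cosets of $G$ meeting $\Sigma$ satisfies
\[
m\prod_{j\in I}d_j\leq\frac{(r+1)!}{v!}\,T\prod_{j\in J}d_j
\]
whenever $(X_j)_{j\in I}$ is a system of coordinates on $V$.
\end{lemma}

This is \cite[Th\'eor\`eme 2.1]{phil} without multiplicities, for $\mathbb G_a^r\times\mathbb G_m$ embedded in $(\mathbb P^1)^{r+1}$. The function $\mathcal H$ of that theorem equals $(r+1)!\,T\prod_{J}d_j$ for the whole group, and it is at least $v!\prod_{I}d_j$ for $G$.

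The proof of Lemma \ref{lower} occupies the next three subsections.

\subsection{The choice of a subspace}

After permuting the first four indices, we may assume that $|b_1|\geq|b_2|,|b_3|,|b_4|$. By (c), we have $b_1\neq0$. Write $\mathbf b:=(b_1,\ldots,b_t)$, and define linear forms on $\C^t$ by
\[
\phi(s):=\sum_{i=1}^ts_i\log\gamma_i,\qquad z_i(s):=s_i-\frac{b_i}{b_1}s_1\quad(1\leq i\leq t).
\]
The common kernel of the $z_i$ is the line $\C\mathbf b$, and
\begin{equation}\label{phi}
\phi(s)=\sum_{i=1}^tz_i(s)\log\gamma_i+\frac{s_1}{b_1}\Lambda.
\end{equation}
Our parameters are
\[
T:=g^{14},\qquad S:=g^{36t},\qquad U:=g^3TS=g^{36t+17},\qquad d_i:=\lfloor2U/w_i\rfloor+1.
\]
Note that $t^2\leq2^t\leq g$. For $R>0$, let $\mathcal B(R)$ be the set of $s\in\Z^t$ with $|s_i|\leq R/w_i$ for all $i$.

Let $W\subseteq\C^t$ be a linear subspace containing $\mathbf b$, of dimension $r+1$. Denote by $J(W)$ the set of those $j$ for which the restriction of $z_j$ to $W$ is not in the span of the restrictions of $z_1,\ldots,z_{j-1}$. This set has $r$ elements, and the forms $z_j$ with $j\in J(W)$ are coordinates on $W/\C\mathbf b$. By construction,
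\begin{equation}\label{tri}
z_i|_W\in\operatorname{span}\{z_j|_W:\ j\in J(W),\ j\leq i\}\qquad(1\leq i\leq t).
\end{equation}
Also, $W'\subseteq W$ implies $J(W')\subseteq J(W)$. Put
\[
\Sigma(W):=W\cap\mathcal B(2^{-r}S),\qquad\Pi(W):=\prod_{j\in J(W)}d_j,\qquad\Phi(W):=\frac{\#\Sigma(W)}{g^{17r}\,\Pi(W)}.
\]
The function $\Phi$ takes finitely many values. From now on, $W$ is a subspace at which $\Phi$ is maximal, $r+1$ is its dimension, and $J:=J(W)$.

To estimate $\Phi(W)$, we compare $W$ with $\C^t$. We have $J(\C^t)=\{2,\ldots,t\}$ and
\[
\#\Sigma(\C^t)\geq\prod_{i=1}^t\max\left\{1,\frac{S}{gw_i}\right\},\qquad
d_i\leq3\max\left\{1,\frac U{w_i}\right\}\leq g^{19}\max\left\{1,\frac{S}{gw_i}\right\}.
\]
Consequently
\begin{equation}\label{big}
\Phi(W)\geq\Phi(\C^t)\geq\frac{S}{g^4}\,g^{-36(t-1)}=g^{32}.
\end{equation}

\subsection{A nonzero determinant}

Consider the $N:=T\prod_{j\in J}(d_j+1)$ functions
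\[
f_{\mu,\nu}(s):=e^{\nu\phi(s)}\prod_{j\in J}\bigl(b_1z_j(s)\bigr)^{\mu_j}\qquad(0\leq\mu_j\leq d_j,\ \ 0\leq\nu<T).
\]
We claim that they are linearly independent on $W\cap\mathcal B(S)$.

Suppose that they are not. Every sum of $r+1$ elements of $\Sigma(W)$ lies in $W\cap\mathcal B(S)$, since $r+1\leq2^r$. So Lemma \ref{zero} applies to the image of $\Sigma(W)$ under the homomorphism
\[
s\mapsto\bigl((z_j(s))_{j\in J},\,e^{\phi(s)}\bigr).
\]
Let $G$, $V$, $v$ and $m$ be as in that lemma.

\medskip
\noindent\textit{The case $v<r$.} Let $W'$ be the set of $s\in W$ with $(z_j(s))_{j\in J}\in V$. It is a subspace of dimension $v+1$ containing $\mathbf b$. If two points of $\Sigma(W)$ are mapped into the same coset of $G$, then their difference lies in $W'\cap\mathcal B(2^{1-r}S)\subseteq\Sigma(W')$. Using $\Phi(W')\leq\Phi(W)$, we obtain
\[
m\geq\frac{\#\Sigma(W)}{\#\Sigma(W')}\geq g^{17(r-v)}\frac{\Pi(W)}{\Pi(W')}.
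\]
Lemma \ref{zero} with $I=J(W')$ now gives $g^{17(r-v)}\leq t^{r-v+1}g^{14}$. This is false, because $t\leq g$ and $r-v\geq1$.

\medskip
\noindent\textit{The case $v=r$.} Here $G=\C^J\times\{1\}$, so $\phi$ takes at most $(r+1)T\leq g^{15}$ values on $\Sigma(W)$. Let $W_0:=W\cap\ker\phi$, and let $E$ be the set of indices that occur as the position of the last nonzero coordinate of a vector of $W_0$. Two points of $W$ with the same value of $\phi$ and the same coordinates $s_i$, $i\in E$, are equal. Since $s_i$ takes at most $d_i$ values on $\mathcal B(S)$, we get
\begin{equation}\label{level}
\#\Sigma(W)\leq g^{15}\prod_{i\in E}d_i.
\end{equation}

We now compare $E$ with $J$. Let $\xi\geq g^3$, and let $1,\ldots,p$ be the indices of weight at most $\xi$. The vectors of $W_0$ supported on these indices form a space of dimension $\#(E\cap[1,p])$. Suppose that such a vector $s$ satisfies $z_j(s)=0$ for all $j\in J\cap[1,p]$. By \eqref{tri}, we then have $s_i=s_1b_i/b_1$ for all $i\leq p$, and hence
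\[
0=\phi(s)=\frac{s_1}{b_1}\sum_{w_i\leq\xi}b_i\log\gamma_i.
\]
Hypothesis (c) forces $s_1=0$, and so $s=0$. This shows that
\[
\#\{i\in E:\ w_i\leq\xi\}\leq\#\{j\in J:\ w_j\leq\xi\}\qquad\mbox{for all }\xi\geq g^3.
\]
Thus, for each $k\leq\#E$, the $k$-th element of $E$ has weight at least that of the $k$-th element of $J$. It follows that $\prod_{i\in E}d_i\leq\Pi(W)$. Now \eqref{level} yields $\Phi(W)\leq g^{15}$, contrary to \eqref{big}.

\medskip
The claim is proved. We can therefore choose $N$ points $s$ of $W\cap\mathcal B(S)$ for which the square matrix
\[
M:=\bigl(f_{\mu,\nu}(s)\bigr),
\]
with rows indexed by $(\mu,\nu)$ and columns by these points, has determinant $\Delta\neq0$.

\subsection{The proof of Lemma \ref{lower}}

Put $Z:=tU/g^2=gtTS$. Let $s\in\mathcal B(S)$. The numbers $b_1z_j(s)$ are integers of absolute value at most $2e^gS$. Since $g\geq10^4$, we have $\log(2S)\leq1+52(\log g)^2\leq g$, and so $2e^gS\leq e^{2g}$. Also $d_j\leq3U/g^3$ for all $j$, and $2N\leq U^t$. These bounds give
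\begin{equation}\label{sizes}
\prod_{j\in J}|b_1z_j(s)|^{\mu_j}\leq e^{6Z},\qquad\log(2N)\leq Z,\qquad6tTS\leq Z.
\end{equation}

The determinant $\Delta$ is the value at $(\gamma_1,\ldots,\gamma_t)$ of an integer Laurent polynomial $P$ with $\|P\|\leq N!\,e^{6NZ}$, in which the exponents of the $i$-th variable are at most $NTS/w_i$ in absolute value. By (a), \eqref{length} and \eqref{sizes}, we have $h(\Delta)\leq8NZ$. Hence \eqref{liou} gives
\begin{equation}\label{detlow}
\log|\Delta|\geq-8gNZ.
\end{equation}

Assume now that $|\Lambda|<e^{-U}$. We shall show that $M$ is very close to a matrix of rank at most $N/2$. Set $\omega_i:=1$ for $i\leq4$ and $\omega_i:=w_i/2$ for $i>4$, so that $\omega_1\leq\cdots\leq\omega_t$. For $0\leq\nu<T$ and $s\in\mathcal B(S)$, let
\[
y_i:=\nu z_i(s)\log\gamma_i.
\]
We have $|z_i(s)|\leq2S/g^3$ for $i\leq4$, by the choice of $b_1$, and $|z_i(s)|\leq2e^gS$ for $i>4$. In both cases (b) gives $|y_i|e^{\omega_i}\leq6TS$. Thus $\sum_i|y_i|e^{\omega_i}\leq Z$.

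Truncate the Taylor series of $e^{y_1+\cdots+y_t}$ to
\[
Q_\nu(s):=\sum_{\kappa_1\omega_1+\cdots+\kappa_t\omega_t\leq U}\ \prod_{i=1}^t\frac{y_i^{\kappa_i}}{\kappa_i!}.
\]
Then $|Q_\nu(s)|\leq e^Z$, and the omitted terms contribute at most
\[
e^{-U}\exp\Bigl(\sum_i|y_i|e^{\omega_i}\Bigr)\leq e^{Z-U}.
\]
By \eqref{phi}, the numbers $\nu\phi(s)$ and $y_1+\cdots+y_t$ differ by at most $TSe^{-U}<1$. Therefore
\[
|e^{\nu\phi(s)}-Q_\nu(s)|\leq(1+2TS)e^{Z-U}\leq e^{2Z-U}.
\]
Let $M_0$ be the matrix obtained from $M$ by replacing each factor $e^{\nu\phi(s)}$ with $Q_\nu(s)$, and let $M_1:=M-M_0$. By \eqref{sizes}, the entries of $M_0$ are at most $e^{8Z}$ in absolute value, and those of $M_1$ are at most $e^{8Z-U}$.

By \eqref{tri}, the restriction of $Q_\nu$ to $W$ is a polynomial in the $z_j$, $j\in J$. In the term indexed by $\kappa$, the degree in $z_j$ is at most $\sum_{i\geq j}\kappa_i\leq U/\omega_j$. So each row of $M_0$ consists of values of a polynomial whose degree in $z_j$ is at most $d_j+U/\omega_j$. This number is at most $g^3d_j$ if $j\leq4$, and at most $2d_j$ if $j>4$. Hence
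\[
\operatorname{rank}M_0\leq2^tg^{12}\prod_{j\in J}(d_j+1)\leq N/2.
\]
Expand $\det(M_0+M_1)$ by linearity in the rows into $2^N$ determinants. Those with more than $N/2$ rows from $M_0$ vanish. We obtain $|\Delta|\leq2^NN!\,e^{8NZ-NU/2}$, and so
\begin{equation}\label{detup}
\log|\Delta|\leq N(9Z-U/2).
\end{equation}

Inequalities \eqref{detlow} and \eqref{detup} give
\[
\frac U2\leq(8g+9)Z\leq9gZ=\frac{9tU}{g}\leq\frac{9U}{\sqrt g}\leq\frac{9U}{100},
\]
a contradiction. Hence $|\Lambda|\geq e^{-U}$.
\qed

\section{The proof of Theorems \ref{THM} and \ref{GAP}}\label{sec5}

Theorem \ref{THM} follows from Theorem \ref{GAP} with $\varepsilon=1$, so it suffices to prove the latter. Put $n:=\tau+\tau'$ and $y:=\log\log c$. The hypothesis is $n\leq\varepsilon\sqrt y/100$.

\subsection{The case $c'\leq c/2$}

Since $\log c>1$, we have $c-c'\geq c/2>c\exp(-(\log c)^\varepsilon)$.

\subsection{The case $c'>c/2$}

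Two different triples without turns fall under the previous case, by \eqref{double}. So $n\geq1$, and hence $y\geq10^4$. Take
\[
g:=\max\{2^{2n+4},\lfloor2y\rfloor\}.
\]
Let $i_0$ be the largest index $i\leq\tau$ with $\ell_i\leq g^3$, and let $j_0$ be the largest index $j\leq\tau'$ with $\ell_j'\leq g^3$. They exist because $\ell_0=\ell_0'<1$. By \eqref{step}, the number $\Lambda:=\Psi_\tau-\Psi'_{\tau'}$ can be written as
\begin{eqnarray*}
\Lambda & = & \Psi_{i_0}-\Psi'_{j_0}+\sum_{i_0<i\leq\tau}(q_i\log\rho_i-q_{i+1}\log\sigma_i)\\
& & -\sum_{j_0<j\leq\tau'}(q_j'\log\rho_j'-q_{j+1}'\log\sigma_j').
\end{eqnarray*}
This is a linear form in $t$ logarithms, where $4\leq t\leq2n+4$. Give the weight $g^3$ to the four numbers $\alpha_{i_0},\lambda_{i_0},\alpha'_{j_0},\lambda'_{j_0}$, the weight $\ell_i$ to $\rho_i$ and $\sigma_i$, and the weight $\ell_j'$ to $\rho_j'$ and $\sigma_j'$. Order the terms by weight.

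We check the hypotheses of Lemma \ref{lower}. Clearly $g\geq\max\{10^4,2^t\}$. All the numbers lie in a compositum of at most $n+2$ real quadratic fields, whose degree is at most $g$. By Lemma \ref{form}(iii), the coefficients are at most $2L<4e^y\leq e^g$ in absolute value. Conditions (a) and (b) follow from parts (i) and (ii) of Lemma \ref{form}. Finally, for $\xi\geq g^3$, the terms of weight at most $\xi$ add up to $\Psi_i-\Psi_j'$ for some $i\leq\tau$ and $j\leq\tau'$. So (c) follows from Lemma \ref{nonzero}.

We have $36t+17\leq72n+161\leq233n$. Moreover $\log g\leq\sqrt y/5$, since $1\leq n\leq\sqrt y/100$ and $y\geq10^4$. Thus
\[
g^{36t+17}\leq\exp\left(233\cdot\frac{\varepsilon\sqrt y}{100}\cdot\frac{\sqrt y}{5}\right)\leq(\log c)^{\varepsilon/2}=:Y,
\]
and Lemma \ref{lower} gives $|\Lambda|\geq e^{-Y}$. Note that $Y\geq10^4$ and $Y^2\leq\log c$.

By Lemma \ref{form}(iii), both $L-\Psi_\tau$ and $L'-\Psi'_{\tau'}$ lie in $(0,e^{-L'})$, and
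\[
e^{-L'}<\frac1{2c'}<\frac1c\leq e^{-Y^2}<\frac{e^{-Y}}{2}.
\]
Therefore $L-L'>e^{-Y}/2$. Since $3c=2\cosh L$ and $3c'=2\cosh L'$, we arrive at
\[
3(c-c')\geq2(L-L')\sinh L'=(L-L')\sqrt{9c'^2-4}>\frac{c\,e^{-Y}}{2}.
\]
Hence $c-c'>ce^{-Y}/6>ce^{-Y^2}=c\exp(-(\log c)^\varepsilon)$, as required.
\qed

\end{document}
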